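\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\gll}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\kup}[1]{\langle #1\rangle}
\newcommand{\kups}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\lcup}{\overset{\leftarrow}{\cup}}
\newcommand{\rcup}{\overset{\rightarrow}{\cup}}
\newcommand{\lcap}{\overset{\leftarrow}{\cap}}
\newcommand{\rcap}{\overset{\rightarrow}{\cap}}

\title{State sums for super MOY graphs without skein relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

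\begin{document}

\begin{abstract}
We give a short proof of the Robert--Wagner state sum formula for the $U_q(\gll_{N|M})$-evaluation of MOY graphs, and of the facts that this evaluation depends only on $N-M$ and is symmetric in $q$ and $q^{-1}$. The proof uses neither the MOY relations nor their completeness.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Murakami, Ohtsuki and Yamada \cite{MOY} reduced the Reshetikhin--Turaev invariants \cite{RT} attached to the fundamental representations of $U_q(\sll_N)$ to a weighted count of colorings of planar trivalent graphs, now called MOY graphs. Robert and Wagner \cite{RW} found such a count for the exterior powers of the standard representation of $U_q(\gll_{N|M})$. Their main theorem \cite[Theorem 2.11]{RW} says that their state sum $\kup{\Gamma}_{N|M}$ equals the scalar $\kups{\Gamma}_{N|M}$ obtained by reading the graph $\Gamma$ as a composition of intertwiners, that it depends only on $N-M$, and that it is symmetric in $q$ and $q^{-1}$.

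Their proof is skein theoretic. They show that the state sum satisfies a circle relation, associativity, two digon relations and two square relations. This takes a case analysis for each relation, and a $q$-Vandermonde identity with arguments of either sign. They then apply Wu's theorem \cite{Wu14} that the MOY relations determine the evaluation of every graph. The same relations are needed on the algebraic side.

In this paper the two evaluations are compared one coloring at a time. In the monomial bases, $\kups{\Gamma}_{N|M}$ is already a sum over colorings. Its terms are those of the state sum, multiplied by a value of a fixed bicharacter at each merge vertex and divided by one at each split vertex. Sweeping the plane with a horizontal line shows that these factors cancel. For the dependence on $N-M$, we sum first over one even and one odd color. The partial sum is a multiple of a $\gll_{1|1}$-evaluation, which vanishes unless both colors are absent. One is left with colors of a single parity, and reversing their order exchanges $q$ and $q^{-1}$.

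The ingredients have precedents. Expanding a web in a tensor basis is a classical source of state sums: see Khovanov--Kuperberg \cite{KK} for $\sll_3$, and Sikora \cite{Sik}, Tubbenhauer \cite{Tub} and Russell--Tymoczko \cite{RuT} for $\sll_N$. The intertwiners are those of Cautis--Kamnitzer--Morrison \cite{CKM}, extended to the super case by Tubbenhauer--Vaz--Wedrich \cite{TVW} and Queffelec--Sartori \cite{QS1}. Summing over a block of consecutive colors is the idea behind the composition products of Jaeger, Wagner and Wu \cite{Jae,Wag,Wu11}; see also the generating series of Garoufalidis--van der Veen \cite{GV}. The vanishing of closed $\gll_{1|1}$-evaluations is well known \cite{Viro,QS2}, and we prove it by the argument which shows that the Duflo--Serganova functor \cite{DS} kills projective modules. Queffelec and Sartori \cite{QS2} derive the dependence on $N-M$ for links from the oriented Brauer category. Our contribution is to combine these ideas into a proof of the whole theorem in which no skein relation is checked. The longer argument of \cite{RW} has a by-product that ours lacks, namely a verification of the MOY relations which is free of representation theory.

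One sign in the definition of the state sum and some formulas in the appendix are misprinted in the arXiv version of \cite{RW}, to which all our references point. The corrections are explained in Remarks~\ref{rmk:sign} and~\ref{rmk:conventions}.

\subsection*{Outline of the paper}
\begin{itemize}
\item Section~\ref{sec:q} fixes notation.
\item Section~\ref{sec:eval} defines the two evaluations, states the theorem and proves that they are equal.
\item Section~\ref{sec:cancel} proves the dependence on $N-M$ and the symmetry.
\item Appendix~\ref{sec:alg} recalls the quantum group and, for completeness, checks that the maps defining the algebraic evaluation are intertwiners.
\end{itemize}

\section{Some $q$-notation}\label{sec:q}

Throughout, $q$ is an indeterminate, $[k]=(q^k-q^{-k})/(q-q^{-1})$ and $[k]!=[1][2]\cdots[k]$. We fix integers $N,M\geq 0$ and put $n=N+M$.

\begin{notation}
A \emph{color} is an integer $i$ with $1\leq i\leq n$. It is \emph{even} if $i\leq N$ and \emph{odd} otherwise. Put $\epsilon_i=1$ for even colors, $\epsilon_i=-1$ for odd colors, and
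\[
r_i=\sum_{j<i}\epsilon_j-\sum_{j>i}\epsilon_j .
\]
A vector $x\in\ZZ_{\geq0}^n$ is \emph{admissible} if $x_i\leq1$ for every even color $i$. For $x,y\in\ZZ_{\geq0}^n$, put
\[
\#x=\sum_i x_i,\qquad [x]!=\prod_i[x_i]!,\qquad [x,y]=\frac{[x+y]!}{[x]!\,[y]!}.
\]
\end{notation}

\begin{dfn}
For $x,y\in\ZZ^n$, put
\[
\chi(x,y)=\prod_{i<j}(-\epsilon_iq^{-1})^{x_jy_i},\qquad
\omega(x,y)=\sum_{i<j}(x_iy_j-x_jy_i),\qquad
\theta(x)=\prod_i(\epsilon_iq^{r_i})^{x_i}.
\]
\end{dfn}

The function $\chi$ is a \emph{bicharacter}: in each variable, it turns sums into products. This is the only property of $\chi$ used outside the appendix.

\section{Evaluations of MOY graphs}\label{sec:eval}

We begin with the definitions of \cite[Section 2 and Appendix A]{RW}.

\begin{dfn}
A \emph{MOY graph} $\Gamma$ is a finite oriented trivalent graph in the plane, possibly with circle components, whose edges carry labels $\ell(e)\in\ZZ_{\geq0}$. Each vertex is either a \emph{merge}, where two \emph{thin} edges enter and one \emph{thick} edge leaves, or a \emph{split}, where one thick edge enters and two thin edges leave. The thick label is the sum of the thin labels. When a vertex $p$ is drawn with its three edges pointing upward, its left and right thin edges are denoted by $e_p^{l}$ and $e_p^{r}$.

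A \emph{sub-MOY graph} of $\Gamma$ is a MOY graph with the same underlying graph and with labels $\ell'\leq\ell$. It is \emph{cyclic} if $\ell'\leq1$. Sub-MOY graphs are added by adding their labels.
\end{dfn}

\begin{dfn}
Replace each edge $e$ of $\Gamma$ by $\ell(e)$ parallel strands and join them without crossings at the vertices. The \emph{rotational} $\rho(\Gamma)$ is the number of counterclockwise circles so obtained minus the number of clockwise ones. For sub-MOY graphs $\Gamma'$ and $\Gamma''$ with labels $\ell'$ and $\ell''$, put
\begin{align*}
b(\Gamma')&=\prod_{p\text{ split}}\frac{[\ell'(e_p^l)+\ell'(e_p^r)]!}{[\ell'(e_p^l)]!\,[\ell'(e_p^r)]!},\\
u(\Gamma',\Gamma'')&=\sum_{p\text{ split}}\bigl(\ell''(e_p^l)\ell'(e_p^r)-\ell'(e_p^l)\ell''(e_p^r)\bigr).
\end{align*}
The form $u$ is biadditive and antisymmetric, and $b(\Gamma')=1$ if $\Gamma'$ is cyclic.
\end{dfn}

\begin{dfn}\label{dfn:comb}
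An \emph{$(N|M)$-coloring} $c$ of $\Gamma$ consists of cyclic sub-MOY graphs $\Gamma^E_1,\dots,\Gamma^E_N$ and arbitrary sub-MOY graphs $\Gamma^S_1,\dots,\Gamma^S_M$ whose total sum is $\Gamma$. Put
\begin{align*}
w_s(c)&=\sum_{i<j}u(\Gamma^S_j,\Gamma^S_i)-\sum_{i<j}u(\Gamma^E_j,\Gamma^E_i)-\sum_{i,j}u(\Gamma^E_i,\Gamma^S_j),\\
w_\rho(c)&=\sum_{i}(N+M-2i+1)\rho(\Gamma^E_i)+\sum_{j}(N+M-2j+1)\rho(\Gamma^S_j),\\
\kup{\Gamma,c}_{N|M}&=q^{w_s(c)+w_\rho(c)}\prod_{j}(-1)^{\rho(\Gamma^S_j)}\,b(\Gamma^S_j).
\end{align*}
The \emph{combinatorial evaluation} of $\Gamma$ is $\kup{\Gamma}_{N|M}=\sum_c\kup{\Gamma,c}_{N|M}$.
\end{dfn}

\begin{rmk}\label{rmk:sign}
In \cite[Definition 2.10]{RW} the last sum in $w_s$ is printed with a plus sign. The signs above are, up to the global change $q\mapsto q^{-1}$, those used in the proofs of the digon relations \cite[Lemmas 2.16 and 2.18]{RW}. The correction is necessary. Take $(N|M)=(2|1)$ and the theta graph whose middle edge has label $2$ and whose outer edges have label $1$. With the plus sign, its seven colorings contribute
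\[
q,\quad q^{-1},\quad [2],\quad -q,\quad -q^{-1},\quad -q^{3},\quad -q^{-3}.
\]
The sum is not zero, although the graph has no $(1|0)$-coloring. With the minus sign, the last two terms become $-q$ and $-q^{-1}$, and the sum is zero.
\end{rmk}

It is convenient to list the graphs of a coloring as
\[
(\Gamma_1,\dots,\Gamma_n)=(\Gamma^E_N,\dots,\Gamma^E_1,\Gamma^S_1,\dots,\Gamma^S_M).
\]
Then $w_s(c)=\sum_{i<j}u(\Gamma_j,\Gamma_i)$. Moreover $r_{N+1-i}=N+M-2i+1$ and $r_{N+j}=N+M-2j+1$, so that
\begin{equation}\label{eq:weight}
\kup{\Gamma,c}_{N|M}=\prod_{i}(\epsilon_iq^{r_i})^{\rho(\Gamma_i)}\;\prod_i b(\Gamma_i)\;\prod_{i<j}q^{u(\Gamma_j,\Gamma_i)}.
\end{equation}
Let $c(e)\in\ZZ_{\geq0}^n$ be the vector of labels of the edge $e$ in $\Gamma_1,\dots,\Gamma_n$. A coloring is thus the same thing as a family of admissible vectors $c(e)$, with $\#c(e)=\ell(e)$, which is additive at each vertex. We write $x_p=c(e_p^l)$ and $y_p=c(e_p^r)$.

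We turn to the algebraic side. The $k$th quantum exterior power $\Lambda^k$ of the standard representation of $U_q(\gll_{N|M})$ has a monomial basis $(b_x)$, indexed by the admissible $x$ with $\#x=k$. Let $(b^x)$ be the dual basis, and put $b_x=0$ if $x$ is not admissible. The product $\mu_{k,l}\colon\Lambda^k\otimes\Lambda^l\to\Lambda^{k+l}$, the coproduct $Y_{k,l}\colon\Lambda^{k+l}\to\Lambda^k\otimes\Lambda^l$ and the four duality maps of $\Lambda^k$ are the following even intertwiners (see Appendix~\ref{sec:alg}):
\begin{gather}
\mu_{k,l}(b_x\otimes b_y)=\chi(x,y)\,b_{x+y},\label{eq:merge}\\
Y_{k,l}(b_z)=\sum_{x+y=z,\ \#x=k}\chi(x,y)^{-1}q^{\omega(x,y)}[x,y]\;b_x\otimes b_y,\label{eq:split}\\
\lcup_k(1)=\sum_x b_x\otimes b^x,\qquad \lcap_k(b^x\otimes b_y)=\delta_{x,y},\label{eq:left}\\
\rcup_k(1)=\sum_x\theta(x)\,b^x\otimes b_x,\qquad \rcap_k(b_x\otimes b^y)=\theta(x)^{-1}\delta_{x,y}.\label{eq:right}
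\end{gather}

\begin{dfn}\label{dfn:alg}
A MOY graph is \emph{in good position} if it is cut by horizontal lines, called \emph{levels}, into strips made of vertical segments, cups, caps, and vertices whose three edges point upward. Every MOY graph is isotopic to one in good position. To a point where a level meets an edge of label $k$, assign $\Lambda^k$ if the edge points upward and $(\Lambda^k)^*$ otherwise. To each strip, assign the tensor product of identities and of the maps \eqref{eq:merge}--\eqref{eq:right}, the arrow indicating the direction in which a cup or cap is traveled. The composition of these maps, from bottom to top, is the \emph{algebraic evaluation} $\kups{\Gamma}_{N|M}\in\CC(q)$.
\end{dfn}

\begin{thm}[{Robert--Wagner \cite[Theorem 2.11]{RW}}]\label{thm:main}
Every MOY graph $\Gamma$ satisfies
\[
\kups{\Gamma}_{N|M}=\kup{\Gamma}_{N|M}.
\]
This Laurent polynomial depends only on $\Gamma$ and $N-M$, and it is invariant under $q\mapsto q^{-1}$.
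\end{thm}

The three assertions are Proposition~\ref{prop:equal}, Proposition~\ref{prop:cancel} and Corollary~\ref{cor:sym}. We do not assume that $\kups{\Gamma}_{N|M}$ is independent of the good position chosen; this follows from the first assertion.

\begin{lem}\label{lem:sweep}
For every coloring $c$ of a MOY graph $\Gamma$,
\[
\prod_{p\text{ merge}}\chi(x_p,y_p)=\prod_{p\text{ split}}\chi(x_p,y_p).
\]
\end{lem}

\begin{proof}
Put $\Gamma$ in good position, with a single cup, cap or vertex in each strip. Read a level from left to right, recording $c(e)$ at each upward edge $e$ and $-c(e)$ at each downward one. To the resulting sequence $z_1,\dots,z_m$ of vectors, attach
\[
\Phi=\prod_{s<t}\chi(z_s,z_t)\prod_{t\text{ downward}}\chi(z_t,z_t).
\]
Crossing a strip replaces a block of consecutive vectors by another block with the same sum: $\emptyset\leftrightarrow(z,-z)$ for a cup or cap, and $(x_p+y_p)\leftrightarrow(x_p,y_p)$ for a vertex $p$. As $\chi$ is a bicharacter, the product of the factors pairing the block with the other vectors does not change. The factors internal to $(z,-z)$ multiply to $\chi(z,-z)\chi(z,z)=1$, because exactly one of the two points is downward. Hence, going up, $\Phi$ is unchanged at cups and caps, is multiplied by $\chi(x_p,y_p)$ at a split $p$, and is divided by $\chi(x_p,y_p)$ at a merge $p$. Finally, $\Phi=1$ both below and above $\Gamma$.
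\end{proof}

\begin{prop}\label{prop:equal}
If $\Gamma$ is in good position, then $\kups{\Gamma}_{N|M}=\kup{\Gamma}_{N|M}$.
\end{prop}

\begin{proof}
Multiply the matrices of the strips in the bases $(b_x)$ and $(b^x)$. All maps are even, so their tensor products involve no signs. The result is a sum, over all choices of a basis vector at each point of $\Gamma$ on each level, of a product of coefficients from \eqref{eq:merge}--\eqref{eq:right}. A term vanishes unless the indices are constant along edges and additive at vertices, that is, unless they form a coloring $c$. In the term of $c$, the factors $\chi^{\pm1}$ cancel by Lemma~\ref{lem:sweep}. What remains is
\begin{equation}\label{eq:term}
\theta\Bigl(\sum_{\rcup}c(e)-\sum_{\rcap}c(e)\Bigr)\;\prod_{p\text{ split}}[x_p,y_p]\;\prod_{p\text{ split}}q^{\omega(x_p,y_p)},
\end{equation}
where the sums run over the rightward cups and caps, and $e$ is the edge containing the cup or cap.

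The rotation number of a simple closed curve is $1$ if it is counterclockwise and $-1$ otherwise. It is also the number of its rightward cups minus the number of its rightward caps. Hence every sub-MOY graph $\Gamma'$, with labels $\ell'$, satisfies
\begin{equation}\label{eq:rho}
\rho(\Gamma')=\sum_{\rcup}\ell'(e)-\sum_{\rcap}\ell'(e).
\end{equation}
So the first factor of \eqref{eq:term} is the first product in \eqref{eq:weight}. The second and third factors are the second and third products in \eqref{eq:weight}, by the definitions of $b$ and $u$.
\end{proof}

\section{Cancellation of colors}\label{sec:cancel}

\begin{lem}\label{lem:11}
If a MOY graph $\Upsilon$ has an edge with non-zero label, then $\kup{\Upsilon}_{1|1}=0$.
\end{lem}

\begin{proof}
The algebra $U_q(\gll_{1|1})$ contains odd elements $E$, $F$ and a central group-like element $K$, acting by $q^k$ on $\Lambda^k$, such that
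\[
EF+FE=\frac{K-K^{-1}}{q-q^{-1}},\qquad \Delta(F)=F\otimes1+K^{-1}\otimes F .
\]
Put $\Upsilon$ in good position and cut it along a level which meets an edge with non-zero label. After dropping the trivial factors $\Lambda^0$ and their duals, the module at this level is $W\otimes X$, where $W$ is $\Lambda^k$ or $(\Lambda^k)^*$ for some $k>0$. By Proposition~\ref{prop:equal}, $\kup{\Upsilon}_{1|1}=\beta\alpha$ for intertwiners $\alpha\colon\CC(q)\to W\otimes X$ and $\beta\colon W\otimes X\to\CC(q)$.

Let $D$ and $H$ be the actions of $\Delta(F)$ and $E\otimes1$ on $W\otimes X$. Since $F$ acts by zero on $\CC(q)$, we have $D\alpha=0$ and $\beta D=0$. By the sign rule, $E\otimes 1$ anticommutes with $K^{-1}\otimes F$, so that $DH+HD=(FE+EF)\otimes1=\pm[k]\,\id$. Therefore $\pm[k]\,\beta\alpha=\beta DH\alpha+\beta HD\alpha=0$.
\end{proof}

\begin{prop}\label{prop:cancel}
If $N,M\geq1$, then $\kup{\Gamma}_{N|M}=\kup{\Gamma}_{N-1|M-1}$.
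\end{prop}

\begin{proof}
Group the colorings of $\Gamma$ according to the graphs $\Gamma_i$ with $i\neq N,N+1$. Within a group, $\Upsilon=\Gamma_N+\Gamma_{N+1}$ is fixed, and $d=(\Gamma_N,\Gamma_{N+1})$ runs over all $(1|1)$-colorings of $\Upsilon$. We have $r_N=r_{N+1}=N+M-1$, the form $u$ is biadditive, and $\rho$ is additive by \eqref{eq:rho}. Hence the factors of \eqref{eq:weight} which involve $\Gamma_N$ or $\Gamma_{N+1}$ multiply to $q^a\kup{\Upsilon,d}_{1|1}$, where
\[
a=(N+M-2)\rho(\Upsilon)+\sum_{i<N}u(\Upsilon,\Gamma_i)+\sum_{j>N+1}u(\Gamma_j,\Upsilon)
\]
does not depend on $d$. The sum over the group is thus a multiple of $\kup{\Upsilon}_{1|1}$.

By Lemma~\ref{lem:11}, only the colorings in which $\Gamma_N$ and $\Gamma_{N+1}$ have all labels zero remain. These are the $(N-1|M-1)$-colorings of $\Gamma$. Their weights \eqref{eq:weight} are the same in both evaluations: since $\epsilon_N+\epsilon_{N+1}=0$, deleting the two colors does not change the other $r_i$.
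\end{proof}

\begin{cor}\label{cor:sym}
The Laurent polynomial $\kup{\Gamma}_{N|M}$ is invariant under $q\mapsto q^{-1}$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:cancel}, we may assume that $N=0$ or $M=0$. All colors then have the same parity, so $r_{n+1-i}=-r_i$ and $(\Gamma_1,\dots,\Gamma_n)\mapsto(\Gamma_n,\dots,\Gamma_1)$ is an involution on colorings. As $u$ is antisymmetric and each $b(\Gamma_i)$ is invariant under $q\mapsto q^{-1}$, this involution changes $q$ into $q^{-1}$ in \eqref{eq:weight}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\appendix

\section{The intertwiners}\label{sec:alg}

The material of this appendix is standard \cite{CKM,QS1,TVW}, and its counterpart in \cite{RW} is stated without proofs. We include the verifications so that the conventions in \eqref{eq:merge}--\eqref{eq:right} can be checked. Tensor products and duals follow the sign rule for super vector spaces.

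The Hopf superalgebra $U_q(\gll_{N|M})$ is generated over $\CC(q)$ by commuting group-like elements $L_1^{\pm1},\dots,L_n^{\pm1}$ and by $E_i,F_i$ for $1\leq i<n$. The only odd generators are $E_N$ and $F_N$. With $K_i=L_iL_{i+1}^{-1}$, the relations are
\begin{gather*}
L_jE_iL_j^{-1}=q^{\epsilon_j(\delta_{j,i}-\delta_{j,i+1})}E_i,\qquad
L_jF_iL_j^{-1}=q^{-\epsilon_j(\delta_{j,i}-\delta_{j,i+1})}F_i,\\
E_iF_j-(-1)^{|E_i||F_j|}F_jE_i=\delta_{i,j}\,\epsilon_i\,\frac{K_i-K_i^{-1}}{q-q^{-1}},
\end{gather*}
together with the Serre relations, which we do not need. The coproduct and the antipode are given by
\begin{align*}
\Delta(E_i)&=E_i\otimes K_i+1\otimes E_i,& S(E_i)&=-E_iK_i^{-1},\\
\Delta(F_i)&=F_i\otimes1+K_i^{-1}\otimes F_i,& S(F_i)&=-K_iF_i.
\end{align*}
The standard representation $V$ has a basis $v_1,\dots,v_n$, where $v_i$ has the parity of the color $i$, and
\[
L_iv_j=q^{\epsilon_i\delta_{i,j}}v_j,\qquad E_iv_j=\delta_{j,i+1}v_i,\qquad F_iv_j=\delta_{j,i}v_{i+1}.
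\]

For a word $w=w_1\cdots w_k$ in the colors, put $v_w=v_{w_1}\otimes\dots\otimes v_{w_k}$. For $i<j$, note that $(-1)^{|v_i||v_j|}=\epsilon_i$, and put
\[
s_{ij}=q^{-1}v_{ij}+\epsilon_iv_{ji},\qquad a_{ij}=q\,v_{ij}-\epsilon_iv_{ji}.
\]
Let $\mathcal S\subset V\otimes V$ be spanned by the $s_{ij}$ and by the $v_{ii}$ for even colors $i$. Let $\mathcal A$ be spanned by the $a_{ij}$ and by the $v_{ii}$ for odd colors $i$. Both are submodules. Indeed, the spanning vectors are weight vectors, and for $j=i+1$ we have
\begin{align*}
E_is_{ij}&=(q^{-1}+\epsilon_iq^{\epsilon_i})v_{ii},& F_is_{ij}&=(q^{-1}+\epsilon_jq^{\epsilon_j})v_{jj},\\
E_ia_{ij}&=(q-\epsilon_iq^{\epsilon_i})v_{ii},& F_ia_{ij}&=(q-\epsilon_jq^{\epsilon_j})v_{jj}.
\end{align*}
Each of $F_iv_{ii}$ and $E_iv_{jj}$ equals $s_{ij}$ if the repeated color is even and $a_{ij}$ if it is odd. On any other spanning vector, $E_i$ replaces an index $j$ by $i$ and $F_i$ replaces an index $i$ by $j$, the result being zero if there is no such index.

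The exterior algebra $\bigoplus_k\Lambda^k$ is the quotient of the tensor algebra of $V$ by the ideal generated by $\mathcal S$. Its relations are $v_j\wedge v_i=-\epsilon_iq^{-1}v_i\wedge v_j$ for $i<j$, and $v_i\wedge v_i=0$ for even colors $i$. It is a skew polynomial ring modulo the squares of some variables, so the monomials $b_x=v_1^{\wedge x_1}\wedge\dots\wedge v_n^{\wedge x_n}$ with $x$ admissible form a basis.

\begin{prop}\label{prop:maps}
The maps \eqref{eq:merge}--\eqref{eq:right} are even morphisms of $U_q(\gll_{N|M})$-modules, and $\mu_{k,l}Y_{k,l}=\frac{[k+l]!}{[k]!\,[l]!}\,\id$.
\end{prop}

\begin{proof}
The map \eqref{eq:merge} is the product of the exterior algebra, which is a morphism because $\mathcal S$ is a submodule. The maps \eqref{eq:left} are the usual coevaluation and evaluation.

Since $r_{i+1}-r_i=\epsilon_i+\epsilon_{i+1}$, the group-like element $g=\prod_iL_i^{-\epsilon_ir_i}$ satisfies $gE_ig^{-1}=K_iE_iK_i^{-1}=S^2(E_i)$, and likewise for $F_i$. Thus $S^2$ is conjugation by $g$; this is the standard pivotal element. As in any pivotal Hopf superalgebra, the maps $v\otimes f\mapsto(-1)^{|v||f|}f(gv)$ and $1\mapsto\sum_x(-1)^{|b_x|}b^x\otimes g^{-1}b_x$ are morphisms. They are the maps \eqref{eq:right}, because $(-1)^{|b_x|}g^{-1}b_x=\theta(x)b_x$.

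For \eqref{eq:split}, we embed $\Lambda^k$ in $V^{\otimes k}$. Identify each color with the corresponding unit vector of $\ZZ^n$. For a word $w$, put $\chi(w)=\prod_{s<t}\chi(w_s,w_t)$ and $\omega(w)=\sum_{s<t}\omega(w_s,w_t)$. Let $\mathcal W(x)$ be the set of words in which each color $i$ occurs $x_i$ times, and define
\[
\iota_k\colon\Lambda^k\to V^{\otimes k},\qquad \iota_k(b_x)=[x]!\sum_{w\in \mathcal W(x)}\chi(w)^{-1}q^{\omega(w)}v_w .
\]
A tensor $\sum\lambda_wv_w$ lies in the submodule $\mathcal A_k=\bigcap_{s}V^{\otimes (s-1)}\otimes\mathcal A\otimes V^{\otimes (k-s-1)}$ of $V^{\otimes k}$ if and only if $\lambda_{\cdots ji\cdots}=-\epsilon_iq^{-1}\lambda_{\cdots ij\cdots}$ for $i<j$ and $\lambda_{\cdots ii\cdots}=0$ for even colors $i$. The tensors $\iota_k(b_x)$ satisfy these equations. Any solution is determined by its coefficients on non-decreasing words, and the coefficient of the non-decreasing word of $\mathcal W(x)$ vanishes unless $x$ is admissible. Hence $\iota_k$ has image $\mathcal A_k$.

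The projection $\pi_k\colon V^{\otimes k}\to\Lambda^k$ sends $v_w$ to $\chi(w)b_x$ for $w\in \mathcal W(x)$. MacMahon's formula for inversions of words \cite[Proposition 1.7.1]{Sta}, in symmetric form, states that $\sum_{w\in \mathcal W(x)}q^{\omega(w)}=[\#x]!/[x]!$. Therefore $\pi_k\iota_k=[k]!\,\id$. So $\iota_k/[k]!$ is the inverse of the morphism $\pi_k|_{\mathcal A_k}$, and $\iota_k$ is an injective morphism. Cutting each word after its $k$th letter gives
\[
\iota_{k+l}=(\iota_k\otimes\iota_l)\,Y_{k,l}.
\]
It follows that $Y_{k,l}$ is a morphism. Composing with $\pi_{k+l}=\mu_{k,l}(\pi_k\otimes\pi_l)$ gives the last assertion.
\end{proof}

\begin{rmk}\label{rmk:conventions}
The algebra, its antipode, the module $V$ and the exterior algebra above are those of \cite[Appendix A]{RW}. Some other formulas printed there must be corrected for the maps to be intertwiners. The coproduct of $E_i$ has to be the one that matches the antipode. The merge and the split have to carry the signs dictated by the relations of the exterior algebra, and the inequality in the exponent of the split has to be reversed. The exponents in the rightward cup and cap have to be those of the pivotal element.

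These corrections keep the normalizations of \cite[Proposition A.9]{RW}. A circle of label $1$ has value $\sum_i\epsilon_iq^{\pm r_i}=[N-M]$, and the digon relation is the last assertion of Proposition~\ref{prop:maps}. That relation determines $Y_{k,l}$, since $\Lambda^k\otimes\Lambda^l$ is semisimple and contains $\Lambda^{k+l}$ once \cite{BKK}. This uniqueness is not used in the proofs.
\end{rmk}

\begin{thebibliography}{Wu14}

\bibitem[BKK]{BKK} G.~Benkart, S.-J.~Kang and M.~Kashiwara, \emph{Crystal bases for the quantum superalgebra $U_q(\gll(m,n))$}, J. Amer. Math. Soc. 13 (2000), 295--331.

\bibitem[CKM]{CKM} S.~Cautis, J.~Kamnitzer and S.~Morrison, \emph{Webs and quantum skew Howe duality}, Math. Ann. 360 (2014), 351--390.

\bibitem[DS]{DS} M.~Duflo and V.~Serganova, \emph{On associated variety for Lie superalgebras}, arXiv:math/0509198.

\bibitem[GV]{GV} S.~Garoufalidis and R.~van der Veen, \emph{A generating series for Murakami--Ohtsuki--Yamada graph evaluations}, arXiv:1312.2117.

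\bibitem[Jae]{Jae} F.~Jaeger, \emph{Composition products and models for the homfly polynomial}, Enseign. Math. (2) 35 (1989), 323--361.

\bibitem[KK]{KK} M.~Khovanov and G.~Kuperberg, \emph{Web bases for $\sll(3)$ are not dual canonical}, Pacific J. Math. 188 (1999), 129--153.

\bibitem[MOY]{MOY} H.~Murakami, T.~Ohtsuki and S.~Yamada, \emph{Homfly polynomial via an invariant of colored plane graphs}, Enseign. Math. (2) 44 (1998), 325--360.

\bibitem[QS1]{QS1} H.~Queffelec and A.~Sartori, \emph{Mixed quantum skew Howe duality and link invariants of type A}, arXiv:1504.01225.

\bibitem[QS2]{QS2} H.~Queffelec and A.~Sartori, \emph{A note on the $\gll_{m|n}$ link invariants and the HOMFLY-PT polynomial}, arXiv:1506.03329.

\bibitem[RT]{RT} N.~Reshetikhin and V.~Turaev, \emph{Ribbon graphs and their invariants derived from quantum groups}, Comm. Math. Phys. 127 (1990), 1--26.

\bibitem[RW]{RW} L.-H.~Robert and E.~Wagner, \emph{State sums for some super quantum link invariants}, arXiv:1909.02305 (2019).

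\bibitem[RuT]{RuT} H.~M.~Russell and J.~Tymoczko, \emph{Stranding $\sll_n$ webs}, arXiv:2510.12035.

\bibitem[Sik]{Sik} A.~S.~Sikora, \emph{Skein theory for $SU(n)$-quantum invariants}, Algebr. Geom. Topol. 5 (2005), 865--897.

\bibitem[Sta]{Sta} R.~P.~Stanley, \emph{Enumerative combinatorics, Volume 1}, second edition, Cambridge University Press, 2012.

\bibitem[Tub]{Tub} D.~Tubbenhauer, \emph{$\gll_n$-webs, categorification and Khovanov--Rozansky homologies}, arXiv:1404.5752.

\bibitem[TVW]{TVW} D.~Tubbenhauer, P.~Vaz and P.~Wedrich, \emph{Super $q$-Howe duality and web categories}, Algebr. Geom. Topol. 17 (2017), 3703--3749.

\bibitem[Vir]{Viro} O.~Viro, \emph{Quantum relatives of the Alexander polynomial}, Algebra i Analiz 18 (2006), no.~3, 63--157.

\bibitem[Wag]{Wag} E.~Wagner, \emph{Khovanov--Rozansky graph homology and composition product}, arXiv:math/0702230.

\bibitem[Wu11]{Wu11} H.~Wu, \emph{Colored Morton--Franks--Williams inequalities}, arXiv:1102.0586.

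\bibitem[Wu14]{Wu14} H.~Wu, \emph{A colored $\sll(N)$ homology for links in $S^3$}, Dissertationes Math. 499 (2014).

\end{thebibliography}

\end{document}
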